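\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warn}[theorem]{Warning}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Qcoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}^{(1)}}
\newcommand{\cD}{\mathcal{D}}
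\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}

\title{Logarithmic non-abelian Hodge theory without Tsen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Barz's logarithmic non-abelian Hodge theorem: for a smooth proper curve in characteristic \(p\), the moduli stack of logarithmic connections is a twist, over the whole Hitchin base, of the moduli stack of Higgs bundles on a root stack. The essential step is to find a line bundle with connection, of prescribed \(p\)-curvature, on the Frobenius pullback of each spectral curve. It exists because the \(p\)-curvatures which occur form an open subgroup of a vector space. The proof uses no de Rham stacks, Azumaya algebras or Brauer groups, and no form of Tsen's theorem.
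\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let \(k\) be an algebraically closed field of characteristic \(p>0\), let \(X\) be a smooth proper connected curve over \(k\) with a reduced effective divisor \(D\), and let \(r\geq 1\). We impose no condition on \(p\), \(r\) or the genus, and \(D\) may be empty. Let \((X',D')\) be the Frobenius twist of \((X,D)\) over \(k\), and put
\[\omega=\Omega^1_X(\log D),\qquad \omega'=\Omega^1_{X'}(\log D').\]
Pullbacks of these line bundles are denoted by the same letters.

\begin{defn}
The \emph{logarithmic Frobenius twist} \(X^{(1)}\) is the \(p^{\text{th}}\) root stack of \(X'\) along \(D'\). The relative Frobenius pulls \(D'\) back to \(pD\), so the root \(D\) gives it a factorization
\[X\xrightarrow{\ F\ }X^{(1)}\longrightarrow X'.\]
\end{defn}

If \(D\) has \(n\) points, then \(X^{(1)}\) is also the Frobenius twist of \(X\) relative to \((\mathbb{A}^1/\mathbb{G}_m)^n\), and \(\omega'\) is its sheaf of relative differentials; see \cite[Lemma 3.16]{eg} and \cite[\S5.1]{barz}. Using de Rham stacks over this base, Barz \cite{barz} showed that Cartier descent and Groechenig's \cite{groechenig} non-abelian Hodge theorem both extend to logarithmic connections once \(X'\) is replaced by \(X^{(1)}\). The purpose of this article is to give a simpler proof of the second result. We prove the first along the way.

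\subsection{Logarithmic Cartier descent}

\begin{theorem}[See Theorem \ref{cartier}]\label{introcartier}
Pullback along \(F\) identifies quasicoherent sheaves on \(X^{(1)}\) with logarithmic connections on \(X\) of \(p\)-curvature zero. This remains true after base change along any morphism of schemes \(Z'\to X'\).
\end{theorem}

In a local coordinate \(x\), both sides describe a \(\Z/p\)-grading. On one side it comes from a \(\mu_p\)-action, and on the other from the eigenspaces of \(\nabla_{x\partial_x}\). We will take \(Z'\) to be a spectral curve.

\begin{remark}
We claim no novelty for this theorem. Besides \cite{barz}, there are parabolic and parahoric versions in \cite{wakabayashi}, \cite{lisun} and \cite{shen26}. The dictionary between \(\mu_p\)-actions and derivations with \(\theta^p=\theta\) is classical.
\end{remark}

\subsection{Logarithmic non-abelian Hodge theory}

Let \(\cM_{\dR}\) be the moduli stack of rank \(r\) vector bundles \(E\) on \(X\) with a connection \(E\to E\otimes\omega\). Let \(\cM_{\Dol}\) be the moduli stack of rank \(r\) vector bundles \(V\) on \(X^{(1)}\) with a Higgs field \(V\to V\otimes\omega'\). The characteristic polynomials of the \(p\)-curvature and of the Higgs field map these two stacks to the affine space
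\[\cA=\bigoplus_{i=1}^r H^0(X',\omega'^{\otimes i}).\]
A point \(a\) of \(\cA\) defines a spectral curve \(C'_a\) over \(X'\). Write \(C^{(1)}_a\) and \(C_a\) for its pullbacks to \(X^{(1)}\) and \(X\). Let \(\cP\) be the relative Picard stack of the family \(C_a^{(1)}\) over \(\cA\). It acts on \(\cM_{\Dol}\) by tensor product.

\begin{theorem}[Barz; see Theorem \ref{main}]\label{intromain}
There is an \'etale \(\cP\)-torsor \(\cS\) over \(\cA\), and an equivalence of \(\cA\)-stacks
\[\cS\times^{\cP}\cM_{\Dol}\simeq\cM_{\dR}.\]
\end{theorem}

We take \(\cS\) to be the stack of line bundles with connection on \(C_a\) whose \(p\)-curvature is the tautological section \(\lambda\in H^0(C'_a,\omega')\). Tensoring with such a line bundle changes \(p\)-curvature \(0\) into \(p\)-curvature \(\lambda\). Given Theorem \ref{introcartier}, this reduces Theorem \ref{intromain} to showing that \(\cS\) has sections \'etale locally on \(\cA\).

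To find them, we allow the \(p\)-curvature to vary over the whole vector space \(H^0(C'_a,\omega')\). A short computation on two affine charts shows that taking \(p\)-curvature is a smooth morphism. It is also additive. Its image is therefore an open subgroup of a vector space, so it is everything, and in particular it contains \(\lambda\). The argument is the same for all spectral curves, including the nonreduced ones.

\begin{remark}
Our \(\cP\) is the one defined in \cite[\S6.2]{barz}; it is a group stack, although the introduction of \cite{barz} calls it a group scheme. The torsor in \cite{barz} is the stack of splittings of an Azumaya algebra. After the proof is complete, we check in Proposition \ref{splittings} that this is our \(\cS\), and that the two equivalences agree.
\end{remark}

\subsubsection{Relation to work of Barz and Groechenig}

The proof in \cite{barz} follows that of \cite{groechenig}. It uses the Azumaya property of logarithmic differential operators \cite{hablicsek}, and Beauville--Narasimhan--Ramanan correspondences for torsion-free sheaves on stacky spectral curves. It proves that \(\cS\to\cA\) is smooth. It proves separately that this map is surjective, by combining Groechenig's extension of Tsen's theorem with Achenjang's results on Brauer groups of root stacks.

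Of these steps we keep only a smoothness argument, which in our form gives surjectivity as well. The spectral correspondences are replaced by the Cayley--Hamilton theorem.

\subsubsection{Relation to work of Chen--Zhu and Li--Sun}

These works are the closest to ours. The description of the torsor by abelian connections with tautological \(p\)-curvature, and of the correspondence by tensor product, is due to Chen--Zhu \cite{chenzhu}, for reductive groups and \(D=\emptyset\). They show that the abelian \(p\)-curvature map is smooth \cite[Lemma 3.7]{chenzhu}, and then prove that their torsor is locally nonempty by a further cohomological argument.

Li--Sun \cite{lisun} carry the construction and the smoothness statement over to logarithmic connections. Their Dolbeault side consists of connections of \(p\)-curvature zero with a horizontal Higgs field, which they describe using parahoric group schemes. Construction \ref{phi} and the statement of Lemma \ref{smooth} should thus be credited to these authors. Our contribution is to observe that the further argument can be omitted, and to prove what remains by direct computation.

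\subsubsection{Relation to work of Shen and de Cataldo--Zhang}

Shen \cite{shen18}, \cite{shen26} constructs objects of \(\cS\) with prescribed residues, using local models on a formal disc and Beauville--Laszlo gluing. The papers \cite{dCZ} and \cite{shen26} prove correspondences which keep track of residues and of semistability. Those refinements are not part of Theorem \ref{intromain}, and we neither use nor reprove them.

\subsubsection{Relation to work of Ogus--Vologodsky and Hao}

It is a standard fact that a smooth homomorphism to a connected algebraic group is surjective. For line bundles on smooth proper varieties, smoothness and surjectivity of the \(p\)-curvature homomorphism are studied in \cite[\S4]{ov} and \cite[\S5.1]{hao}, and we do not claim the idea of passing from one to the other. We are not aware of an earlier use of it on spectral curves in place of Tsen's theorem.

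\subsection{Organization of this paper}

Section \ref{pcurvsec} treats \(p\)-curvature and Cartier descent. Section \ref{hitchinsec} describes the fibers of both Hitchin morphisms in terms of connections on \(C_a\). Section \ref{lognonsec} contains the smoothness and surjectivity arguments and the proof of Theorem \ref{intromain}.

\section{On \texorpdfstring{\(p\)}{p}-curvature of logarithmic connections}\label{pcurvsec}

\subsection{Charts}

\begin{defn}
A \emph{chart} is a nonempty affine open \(U\subseteq X\) with an \'etale map \(x:U\to\mathbb{A}^1\) whose zero scheme is \(D\cap U\). We write \((U',x')\) for its Frobenius twist and put \(\theta=x\partial_x\).
\end{defn}

On a chart, \(\omega\) and \(\omega'\) are trivialized by \(dx/x\) and \(dx'/x'\). We use these trivializations without comment.

\begin{lemma}\label{twocharts}
The curve \(X\) is a union of two charts.
\end{lemma}
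\begin{proof}
Let \(\Sigma\) be a nonempty finite set of closed points. By weak approximation, there is a rational function \(x\) such that \(x\) is a uniformizer at each point of \(\Sigma\cap D\) and \(x-1\) is a uniformizer at each point of \(\Sigma\setminus D\). A small enough open neighborhood of \(\Sigma\) is then a chart. So we may take any chart \(U_1\), and then a chart \(U_2\) containing \(X\setminus U_1\).
\end{proof}

\begin{notn}\label{basechange}
For a scheme \(Z'\) over \(X'\), we write
\[Z\xrightarrow{\ F\ }Z^{(1)}\longrightarrow Z'\]
for the base change of \(X\to X^{(1)}\to X'\). The map \(Z\to Z'\) is a homeomorphism, and we identify the two topological spaces. For example, if \(T\) is a \(k\)-scheme and \(Z'=X'_T:=X'\times_kT\), then \(Z=X_T\) and \(Z^{(1)}=X_T^{(1)}\).
\end{notn}

\begin{warn}
In general \(Z'\) is not the Frobenius twist of \(Z\).
\end{warn}

The derivation \(d:\OO_X\to\omega\) is \(\OO_{X'}\)-linear, so it extends to an \(\OO_{Z'}\)-linear derivation on \(\OO_Z\). Since \(x\) is \'etale, over a chart we have
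\begin{equation}\label{decomp}
\OO_Z=\OO_{Z'}[x]/(x^p-x')=\bigoplus_{i=0}^{p-1}\OO_{Z'}\,x^i,\qquad \theta=i\ \text{ on }\ \OO_{Z'}\,x^i.
\end{equation}
In particular \(\theta^p=\theta\) on \(\OO_Z\), and \(\ker\theta=\OO_{Z'}\).

\subsection{Definition of \texorpdfstring{\(p\)}{p}-curvature}

\begin{defn}
A \emph{connection on \(Z\)} is a quasicoherent \(\OO_Z\)-module \(E\) with an additive map \(\nabla:E\to E\otimes\omega\) such that
\[\nabla(fe)=f\nabla(e)+e\otimes df\qquad(f\in\OO_Z,\ e\in E).\]
Its \emph{\(p\)-curvature} \(\psi:E\to E\otimes\omega'\) is given over a chart by
\[\psi=(\nabla_\theta^p-\nabla_\theta)\otimes dx'/x'.\]
\end{defn}

Thus all our connections are logarithmic and \(\OO_{Z'}\)-linear. For \(Z=X_T\), they are the usual logarithmic connections relative to \(T\).

The map \(\psi\) does not depend on the chart. This is the classical \(p\)-linearity of \(p\)-curvature: for a function \(g\) and a vector field \(\xi\) on \(X\), one has \((g\xi)^p-(g\xi)^{[p]}=g^p(\xi^p-\xi^{[p]})\) as crystalline differential operators \cite[Proposition 5.2]{katz}, \cite[Lemma 1.3.1]{bmr}. For logarithmic \(\xi\) this identity lies in the subring \(\cD_X(\log D)\), which acts on \(E\).

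The next lemma is also standard; part (3) is the argument of \cite[Proposition 3.2]{laszlopauly}.

\begin{lemma}\label{pcurv}
Let \(E\) be a connection on \(Z\).
\begin{enumerate}
\item The map \(\psi\) is \(\OO_Z\)-linear, and over a chart it commutes with \(\nabla_\theta\).
\item The tensor product over \(\OO_Z\) of connections with \(p\)-curvatures \(\psi_1,\psi_2\) has \(p\)-curvature \(\psi_1\otimes1+1\otimes\psi_2\).
\item If \(E\) is a vector bundle, the \(i^{\text{th}}\) coefficient of the characteristic polynomial of \(\psi\) lies in \(H^0(Z',\omega'^{\otimes i})\). In particular, if \(E\) is a line bundle then \(\psi\in H^0(Z',\omega')\).
\end{enumerate}
\end{lemma}
\begin{proof}
Work over a chart. We have \([\nabla_\theta^p-\nabla_\theta,f]=\theta^p(f)-\theta(f)=0\) for \(f\in\OO_Z\), and \(\psi\) is a polynomial in \(\nabla_\theta\). This gives (1). For (2), the operators \(\nabla_\theta\otimes1\) and \(1\otimes\nabla_\theta\) on the tensor product over \(\OO_{Z'}\) commute, so the \(p^{\text{th}}\) power of their sum is the sum of their \(p^{\text{th}}\) powers. The tensor product over \(\OO_Z\) is a quotient of this one.

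For (3), choose a local basis and write \(\nabla_\theta=\theta+M\). Put \(N=z-\psi\), with \(z\) an indeterminate. By (1), \(\theta(N)=[N,M]\). Since \(N\) commutes with its adjugate,
\[\theta(\det N)=\tr\bigl(\adj(N)[N,M]\bigr)=0.\]
So the coefficients of \(\det N\) lie in \(\ker\theta=\OO_{Z'}\).
\end{proof}

\begin{notn}
For \(s\in H^0(Z',\omega')\), let \(\Conn(Z)^s\) be the category of connections on \(Z\) whose \(p\)-curvature is multiplication by \(s\).
\end{notn}

\begin{cor}\label{shift}
If \(L\in\Conn(Z)^s\) is a line bundle, then \(L\otimes-\) is an equivalence \(\Conn(Z)^0\simeq\Conn(Z)^s\).
\end{cor}
\begin{proof}
By Lemma \ref{pcurv}(2), this functor adds \(s\) to the \(p\)-curvature, and tensoring with the dual connection on \(L^{-1}\) is an inverse.
\end{proof}

\subsection{Relative Cartier descent}

\begin{theorem}[Logarithmic Cartier descent]\label{cartier}
For every \(X'\)-scheme \(Z'\), the map \(F:Z\to Z^{(1)}\) is finite locally free of degree \(p\), and pullback along it lifts to a tensor equivalence
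\[F^*:\Qcoh(Z^{(1)})\simeq\Conn(Z)^0,\]
compatible with base change in \(Z'\).
\end{theorem}
\begin{proof}
Over a chart, the standard presentation of a root stack \cite[Example 2.4.1]{cadman} reads
\begin{equation}\label{quotient}
X^{(1)}|_{U'}=\bigl[\Spec\bigl(\OO(U')[x]/(x^p-x')\bigr)/\mu_p\bigr]=[U/\mu_p],
\end{equation}
where \(x\) has weight one and \(F\) is the quotient map. So \(F\) is locally a \(\mu_p\)-torsor. This proves the first claim, and shows that \(\Qcoh(Z^{(1)})\) is the category of quasicoherent sheaves on \(Z\) with a descent datum along \(F\).

We first define the functor globally. Let \(I\) be the ideal of the diagonal in \(X\times_{X^{(1)}}X\). Over a chart this scheme is \(U\times\Spec k[u]/(u^p-1)\), the two projections pull \(x\) back to \(x\) and \(ux\), and \(I=(u-1)\). The canonical map \(\Omega^1_X\to I/I^2\) sends \(dx\) to \(x(u-1)\). It therefore extends uniquely to an isomorphism \(\omega\simeq I/I^2\), which sends \(dx/x\) to \(u-1\). Now base change to \(Z'\). A descent datum \(\epsilon:\mathrm{pr}_2^*E\simeq\mathrm{pr}_1^*E\) defines a connection
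\[\nabla(e)=\epsilon(\mathrm{pr}_2^*e)-\mathrm{pr}_1^*e \pmod{I^2},\]
compatibly with tensor products and base change.

It remains to check over a chart that this identifies descent data with connections of \(p\)-curvature zero. There a descent datum is a \(\mu_p\)-equivariant structure, that is, a decomposition
\[E=\bigoplus_{i\in\Z/p}E_i\]
into \(\OO_{Z'}\)-modules with \(xE_i\subseteq E_{i+1}\). Since \(u^i-1\equiv i(u-1)\) modulo \(I^2\), the operator \(\nabla_\theta\) acts on \(E_i\) as \(i\), so \(\psi=0\). Conversely, if \(\nabla^p_\theta=\nabla_\theta\), then \(E\) is the direct sum of the eigenspaces \(E_i=\ker(\nabla_\theta-i)\), because \(z^p-z=\prod_{i\in\mathbb{F}_p}(z-i)\). The Leibniz rule gives \(xE_i\subseteq E_{i+1}\). These constructions are mutually inverse, and a linear map is horizontal exactly when it is graded.
\end{proof}

\section{Hitchin-type morphisms}\label{hitchinsec}

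\subsection{Spectral curves}

Let \(T\) be any \(k\)-scheme. A \(T\)-point of \(\cM_{\dR}\) is a rank \(r\) vector bundle with connection on \(X_T\). By Lemma \ref{pcurv}(3), the characteristic polynomial of its \(p\)-curvature is a point of \(\cA(T)\). A \(T\)-point of \(\cM_{\Dol}\) is a rank \(r\) vector bundle \(V\) on \(X^{(1)}_T\) with a linear map \(\phi:V\to V\otimes\omega'\). Its characteristic polynomial also lies in \(\cA(T)\), since the \(\mu_p\)-invariants in \eqref{decomp} are \(\OO_{Z'}\). This defines the two Hitchin morphisms.

\begin{notn}
For a stack \(\cM\) over \(\cA\) and a point \(a\in\cA(T)\), we write \(\cM(a)\) for the groupoid of \(T\)-points of \(\cM\) over \(a\).
\end{notn}

Let \(\lambda\) be the tautological section of \(\omega'\) on its total space. For \(a=(a_1,\dots,a_r)\in\cA(T)\), the \emph{spectral curve} \(C'_a\) is cut out in the total space of \(\omega'\) over \(X'_T\) by
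\[\lambda^r+a_1\lambda^{r-1}+\dots+a_r=0.\]
Division with remainder gives an isomorphism of \(\OO_{X'_T}\)-modules
\begin{equation}\label{free}
\OO_{C'_a}\simeq\bigoplus_{i=0}^{r-1}\omega'^{\otimes(-i)}.
\end{equation}
Notation \ref{basechange} gives \(C_a\to C_a^{(1)}\to C'_a\). These are finite locally free of degree \(r\) over \(X_T\), \(X_T^{(1)}\) and \(X'_T\) respectively, and we omit the pushforwards along these finite maps from the notation.

\begin{defn}
A quasicoherent sheaf \(E\) on \(C_a\) has \emph{type \(a\)} if it is a rank \(r\) vector bundle over \(X_T\), and \(\lambda:E\to E\otimes\omega'\) has characteristic polynomial \(a\).
\end{defn}

\begin{lemma}\label{type}
If \(E\) has type \(a\) and \(L\) is a line bundle on \(C_a\), then \(L\otimes E\) has type \(a\).
\end{lemma}
\begin{proof}
The condition is local on \(X_T\). The map \(C_a\to X_T\) is finite, and line bundles on semilocal schemes are trivial, so each point of \(X_T\) has a neighborhood over which \(L\) is trivial. Over it, \(L\otimes E\simeq E\) as \(\OO_{C_a}\)-modules.
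\end{proof}

\subsection{The de Rham side and the Dolbeault side}

\begin{prop}\label{fibers}
For \(a\in\cA(T)\), and compatibly with base change in \(T\):
\begin{enumerate}
\item \(\cM_{\dR}(a)\) is the groupoid of objects of type \(a\) in \(\Conn(C_a)^\lambda\);
\item \(F^*\) identifies \(\cM_{\Dol}(a)\) with the groupoid of objects of type \(a\) in \(\Conn(C_a)^0\);
\item \(F^*\) identifies the groupoid \(\cP(a)\) of line bundles on \(C^{(1)}_a\) with the groupoid of line bundles in \(\Conn(C_a)^0\).
\end{enumerate}
\end{prop}
\begin{proof}
(1) Given \((E,\nabla)\in\cM_{\dR}(a)\), let \(\lambda\) act by \(\psi\). By Cayley--Hamilton, this makes \(E\) an \(\OO_{C_a}\)-module, and it has type \(a\). By Lemma \ref{pcurv}(1), \(\nabla\) is \(\OO_{C'_a}\)-linear, so it is a connection on \(C_a\). Its \(p\)-curvature is \(\lambda\) by construction. Horizontal maps commute with \(\psi\), so this is a functor, and forgetting the action of \(\lambda\) is its inverse.

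(2) Let \(\lambda\) act by the Higgs field. By Cayley--Hamilton again, \(\cM_{\Dol}(a)\) is the groupoid of \(V\in\Qcoh(C_a^{(1)})\) which are rank \(r\) vector bundles over \(X_T^{(1)}\), and on which \(\lambda\) has characteristic polynomial \(a\). Both conditions can be tested on the fppf cover \(X_T\to X^{(1)}_T\), where they say that \(F^*V\) has type \(a\). Now apply Theorem \ref{cartier} with \(Z'=C'_a\).

(3) Being a line bundle is also an fppf local condition, so Theorem \ref{cartier} applies in the same way.
\end{proof}

In particular, by Lemma \ref{type}, tensor product over \(C_a^{(1)}\) defines an action of \(\cP\) on \(\cM_{\Dol}\).

\section{Logarithmic non-abelian Hodge theory}\label{lognonsec}

\subsection{Stating the equivalence}

\begin{defn}
Let \(\cS\) be the stack over \(\cA\) for which \(\cS(a)\) is the groupoid of line bundles in \(\Conn(C_a)^\lambda\). An object \(N\in\cP(a)\) acts on it by \(L\mapsto L\otimes F^*N\).
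\end{defn}

\begin{construction}\label{phi}
By Corollary \ref{shift}, Lemma \ref{type} and Proposition \ref{fibers}, there is a morphism
\[\Phi:\cS\times_{\cA}\cM_{\Dol}\to\cM_{\dR},\qquad (L,V)\mapsto L\otimes_{\OO_{C_a}}F^*V.\]
For \(N\in\cP(a)\), associativity of the tensor product identifies \(\Phi(L\otimes F^*N,V)\) with \(\Phi(L,N\otimes V)\), compatibly with products in \(N\). So \(\Phi\) induces a morphism \(\overline\Phi\) from the contracted product \(\cS\times^{\cP}\cM_{\Dol}\).
\end{construction}

\begin{theorem}[Logarithmic non-abelian Hodge theory]\label{main}
The stacks \(\cP\) and \(\cS\) are algebraic and smooth over \(\cA\), the stack \(\cS\) is an \'etale \(\cP\)-torsor, and
\[\overline\Phi:\cS\times^{\cP}\cM_{\Dol}\to\cM_{\dR}\]
is an equivalence of \(\cA\)-stacks. In particular, \(\cM_{\Dol}\) and \(\cM_{\dR}\) become isomorphic over an \'etale cover of \(\cA\).
\end{theorem}

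We will use the following general facts.
\begin{enumerate}
\item[(a)] If \(Y\to T\) is proper, flat and finitely presented, then its Picard stack is algebraic and locally of finite presentation over \(T\) \cite[Tags 0D04, 0DMA]{stacks}.
\item[(b)] For such a \(Y\) and vector bundles \(V_1,V_2\) on it, the functor on \(T\)-schemes \(T_1\mapsto\Hom(V_{1,T_1},V_{2,T_1})\) is represented by a scheme affine and of finite presentation over \(T\) \cite[Tag 08K6]{stacks}.
\item[(c)] A locally finitely presented morphism of algebraic stacks is smooth if it has the lifting property for square-zero extensions of affine schemes \cite[Tag 0DP0]{stacks}. A smooth morphism from an algebraic stack to a scheme has open image, and has sections \'etale locally on that image (apply \cite[17.16.3]{ega} to an atlas).
\end{enumerate}

\subsection{Line bundles with prescribed \texorpdfstring{\(p\)}{p}-curvature}

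\begin{defn}
For \(a\in\cA(T)\), let \(\cG(a)\) be the groupoid of all line bundles with connection on \(C_a\), and let \(\cW(a)=H^0(C'_a,\omega')\).
\end{defn}

By \eqref{free}, \(\cW\) is represented by the product of \(\cA\) with the affine space \(\bigoplus_{i=0}^{r-1}H^0(X',\omega'^{\otimes(1-i)})\). By Lemma \ref{pcurv}, taking \(p\)-curvature defines a morphism
\[\psi:\cG\to\cW\]
over \(\cA\), which takes tensor products to sums. Its pullbacks along the sections \(0\) and \(\lambda\) of \(\cW\) are \(\cP\) and \(\cS\).

\begin{lemma}\label{algebraic}
The stack \(\cG\) is algebraic and locally of finite type over \(k\).
\end{lemma}
\begin{proof}
By (a), it is enough to show that the forgetful map from \(\cG\) to the Picard stack of the family \(C_a\) is affine and finitely presented. Let \(L\) be a line bundle on \(C_a\), and regard \(\OO_{C_a}\), \(L\) and \(L\otimes\omega\) as vector bundles on \(X'_T\). A connection on \(L\) is an \(\OO_{X'_T}\)-linear map \(L\to L\otimes\omega\) satisfying the Leibniz rule. That rule is an equality between two linear maps \(\OO_{C_a}\otimes_{\OO_{X'_T}}L\to L\otimes\omega\). So by (b), the functor of connections on \(L\) is the equalizer of two maps between schemes which are affine and finitely presented over \(T\).
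\end{proof}

\begin{lemma}[Smoothness]\label{smooth}
The morphism \(\psi:\cG\to\cW\) is smooth.
\end{lemma}
\begin{proof}
Let \(R\) be a \(k\)-algebra, \(J\) an ideal with \(J^2=0\), and \((a,s)\) an \(R\)-point of \(\cW\). Let \((L_0,\nabla_0)\) be a line bundle with connection on \(C_a\otimes_RR/J\) whose \(p\)-curvature is \(s\) modulo \(J\). By (c), it suffices to lift it to a line bundle with connection on \(C_a\) of \(p\)-curvature \(s\). We will show that over a chart such a lift exists, and that any two are isomorphic as lifts.

Let \(B\subseteq Q\) be the coordinate rings of \(C'_a\) and \(C_a\) over the chart. By \eqref{decomp}, we have \(B\cap JQ=JB\), and each \(f\in JQ\) can be written as
\[f=b+\theta(g),\qquad b\in JB,\quad g\in JQ.\]
For any connection \(\nabla\) on an invertible \(Q\)-module, and such \(b\) and \(g\),
\begin{equation}\label{twoformulas}
(1+g)^{-1}\,\nabla_\theta\,(1+g)=\nabla_\theta+\theta(g),\qquad\quad \psi(\nabla_\theta+b)=\psi(\nabla_\theta)-b.
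\end{equation}
The first formula holds because \(g\,\theta(g)=0\). The second holds because \(b\) commutes with \(\nabla_\theta\) and \(b^p=0\).

\emph{Existence over a chart.} Idempotent matrices lift modulo a nilpotent ideal, so \(L_0\) lifts to an invertible \(Q\)-module \(L\). As a direct summand of a free module, \(L\) has a connection: apply \(\theta\) to the coordinates and project. Its reduction differs from \(\nabla_0\) by an element of \(Q/JQ\). After correcting by a lift of that element, we have a connection \(\nabla\) lifting \(\nabla_0\). Then \(b=\psi(\nabla_\theta)-s\) lies in \(B\cap JQ=JB\), and \(\nabla_\theta+b\) is a lift with \(p\)-curvature \(s\).

\emph{Uniqueness over a chart.} Take two lifts with \(p\)-curvature \(s\). By projectivity, the identity of \(L_0\) lifts to a map between their underlying modules, and this map is an isomorphism since \(J\) is nilpotent. The two connections are then \(\nabla_\theta\) and \(\nabla_\theta+b+\theta(g)\), for some \(b\in JB\) and \(g\in JQ\). By \eqref{twoformulas} their \(p\)-curvatures differ by \(b\), so \(b=0\). Multiplication by \(1+g\) is then an isomorphism between them which reduces to the identity.

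Finally, write \(X=U_1\cup U_2\) as in Lemma \ref{twocharts}. Choose a lift over each \(U_i\), and an isomorphism between them over the chart \(U_1\cap U_2\). With only two open sets there is no cocycle condition, so the lifts glue.
\end{proof}

\begin{prop}[Surjectivity]\label{surjective}
The morphism \(\psi:\cG\to\cW\) is surjective.
\end{prop}
\begin{proof}
The image is open by Lemma \ref{smooth}, so it suffices to show that it contains every \(k\)-point of \(\cW\). Fix \(a\in\cA(k)\), and let \(H\) be the set of points of the vector space \(\cW(a)\) which lie in the image. Then \(H\) is Zariski open.

A nonempty fiber of \(\psi\) over a \(k\)-point is locally of finite type over \(k\), so it has a \(k\)-point. Hence \(H\) is exactly the set of \(p\)-curvatures of objects of \(\cG(a)\), and is therefore a subgroup. For any \(s\in\cW(a)\), the nonempty open subsets \(H\) and \(s-H\) of an affine space must meet. Thus \(s\in H+H=H\).
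\end{proof}

\begin{cor}\label{sections}
The stacks \(\cP\) and \(\cS\) are algebraic and smooth over \(\cA\), and there is an \'etale cover \(a:T\to\cA\) for which \(\cS(a)\) is nonempty.
\end{cor}
\begin{proof}
Both \(\cP\to\cA\) and \(\cS\to\cA\) are base changes of the smooth surjection \(\psi\). Now apply (c).
\end{proof}

\subsection{The comparison}

\begin{proof}[Proof of Theorem \ref{main}]
Take \(a:T\to\cA\) as in Corollary \ref{sections}, and choose \(L\in\cS(a)\). By Corollary \ref{shift},
\[L\otimes-:\Conn(C_a)^0\to\Conn(C_a)^\lambda\]
is an equivalence, and the same holds after any base change in \(T\). This functor and its inverse \(L^{-1}\otimes-\) preserve line bundles, and by Lemma \ref{type} they preserve objects of type \(a\). So by Proposition \ref{fibers}, the functor \(L\otimes F^*(-)\) gives equivalences of \(T\)-stacks
\[\cP_T\simeq\cS_T,\qquad \cM_{\Dol,T}\simeq\cM_{\dR,T}.\]

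The first says that \(\cS\) is a \(\cP\)-torsor, trivialized over \(T\) by \(L\). This trivialization identifies \(\cM_{\Dol,T}\) with \((\cS\times^{\cP}\cM_{\Dol})_T\) by \(V\mapsto(L,V)\), and under this identification \(\overline\Phi_T\) is the second equivalence. A morphism of stacks which is an equivalence over an \'etale cover is an equivalence.
\end{proof}

\subsection{The stack of splittings}

The proof is now finished. It remains to compare our \(\cS\) with the torsor named in \cite{barz}.

In \cite[\S5.3]{barz}, the sheaf \(F_*\cD_X(\log D)\) is made into an algebra on the total space of \(\omega'\) over \(X^{(1)}\). Over a chart, its parabolic pieces are \(x^i\cD_X(\log D)\) for \(i\in\Z\), its multiplication is that of differential operators, and \(\lambda\) acts as \(\theta^p-\theta\). Let \(\cD_a\) be its pullback to \(C^{(1)}_a\). A \emph{splitting} of \(\cD_a\) is a vector bundle \(M\) on \(C^{(1)}_a\) with an isomorphism of algebras \(\cD_a\simeq\underline{\End}(M)\).

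\begin{prop}\label{splittings}
The functor \(F_*\) identifies \(\cS(a)\) with the groupoid of splittings of \(\cD_a\), equivariantly for \(\cP(a)\). It takes \(\Phi(L,V)\) to the \(\cD_a\)-module \(F_*L\otimes V\), which is the formula for the equivalence in \cite[\S6.3]{barz}.
\end{prop}
\begin{proof}
The equivariance and the last assertion are the projection formula. The rest is local, so we work over a chart, with \(T\) affine. Let \(B\) be the coordinate ring of \(C'_a\) there. By \eqref{quotient}, sheaves on \(C^{(1)}_a\) are \(\Z/p\)-graded modules over \(Q=B[t]/(t^p-x')\), where we now write \(t\) for the coordinate on the atlas. The parabolic piece \(x^i\cD_X(\log D)\) sits in degree \(-i\). Writing \(v\) for the generator \(x\) of the piece with \(i=1\), we get
\[\cD_a=Q\langle v,\theta\rangle/(v^p-1,\ \ \theta^p-\theta-\lambda,\ \ \theta v-v\theta-v),\]
where \(t,v,\theta\) have degrees \(1,-1,0\). The subalgebra \(Q[v]/(v^p-1)\) is \(F_*\OO_{C_a}\), with \(x=tv\).

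Since \(v\) is a unit of degree \(-1\), graded \(\cD_a\)-modules are equivalent to modules over the degree zero part
\[B\langle x,\theta\rangle/(x^p-x',\ \ \theta^p-\theta-\lambda,\ \ \theta x-x\theta-x).\]
These are the objects of \(\Conn(C_a)^\lambda\), and the equivalence sends such an object \(E\) to \(\bigoplus_{i\in\Z/p} v^iE=F_*E\).

Forgetting the grading, \(\cD_a\) is the twisted group ring of the Artin--Schreier \(\Z/p\)-cover \(Q[\theta]/(\theta^p-\theta-\lambda)\) of \(Q\). It is therefore the ring of \(Q\)-linear endomorphisms of that cover. Thus \(\cD_a\) is Azumaya of rank \(p^2\), and a splitting is the same as a \(\cD_a\)-module which is a vector bundle of rank \(p\).

If \(E\) is a line bundle, then \(F_*E\) is a vector bundle of rank \(p\). Conversely, suppose \(M=F_*E\) is a splitting. Locally on \(\Spec Q\) we have \(M^{\oplus p}\simeq\cD_a\) as left modules, and \(\cD_a\) is free over \(F_*\OO_{C_a}\) with basis \(1,\theta,\dots,\theta^{p-1}\). So \(M\) is finite projective of rank one over \(F_*\OO_{C_a}\), and \(E\) is a line bundle by flat descent.
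\end{proof}

\end{document}
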